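\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions on lower-order coefficients]{Sharp integrability conditions for lower-order coefficients of parabolic equations in Sobolev spaces with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which mixed Lebesgue spaces of lower-order coefficients and non-homogeneous terms preserve the $L_{p,q}$-solvability of a parabolic equation in divergence form. The conditions are necessary and sufficient in every dimension and for all $1<p,q<\infty$, endpoints included. For the Dirichlet problem we make no geometric assumption on the domain: the required embeddings are derived from the solvability of the principal part. For the conormal derivative problem we need in addition only the elliptic Sobolev inequalities.
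\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-theory of the equation
\begin{equation}\label{eq}
u_t-D_i\big(a^{ij}D_ju+a^iu\big)-b^iD_iu-cu=D_ig_i+f\quad\text{in }\Omega_T=(0,T)\times\Omega
\end{equation}
is highly developed when $a^i$, $b^i$, and $c$ are bounded. Solutions with $u,Du\in L_{p,q}=L_q(0,T;L_p(\Omega))$ exist for large classes of discontinuous $a^{ij}$ and irregular domains; see \cite{Do,DK}. For unbounded coefficients, the classical result \cite[Chapter III]{LSU} concerns $p=q=2$. For $d\ge3$ it requires
$$
a^i,\ b^i,\ |c|^{1/2}\in L_{\ell,r},\qquad \frac d\ell+\frac2r\le1,
$$
with small norms when $(\ell,r)=(d,\infty)$.

The closest work to ours is that of Kim, Ryu, and Woo \cite{KRW}, who treated general $p,q\in(1,\infty)$. They assume that the principal part is solvable for $(p,q)$ and for $(p',q')$, and that $\Omega$ supports a family of parabolic embedding inequalities, which they verify for Reifenberg flat domains. They then give sufficient conditions on the exponents of $a^i,b^i,c$, and $f$. Several endpoints are left out, and the conditions are not shown to be necessary.

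The $L_2$-theory has since been extended to systems and mixed Lorentz spaces by Auscher and Egert \cite{AE}, and to degenerate equations by Baadi \cite{Ba}. Krylov \cite{Kr1,Kr2} allowed Morrey coefficients for equations in non-divergence form. Theewis and Veraar \cite{TV} proved abstract theorems on critical perturbations of maximal regularity, including limiting time exponents and an exponential bound in the norm of the perturbation. To apply them to the first-order terms of \eqref{eq}, one needs information on the interpolation spaces between $W^{-1}_p$ and $W^1_p$, which is available under geometric hypotheses \cite{BE}. On regular domains, therefore, we do not claim as new the sufficiency of the endpoints for the first-order terms, or the form of the constant.

In this paper we give a complete classification in the scale of mixed Lebesgue spaces. Theorem \ref{main} proves solvability under explicit conditions (A), (B), (C), (F) on the exponents of $a^i,b^i,c,f$, without the parabolic embedding assumption of \cite{KRW}. In the Dirichlet case, $\Omega$ is any open set on which the principal part is solvable in the sense of Assumption \ref{solv}. Theorem \ref{sharp} shows that each of the four conditions is necessary, for \emph{every} domain and principal part covered by Theorem \ref{main}. If (A), (B), or (C) fails, then existence fails for a coefficient of arbitrarily small norm. For the heat operator we also show that smallness cannot be dropped in the three classes where it is imposed, whatever $p$ and $q$ are. The exact range for $c$ differs in both directions from the one stated in \cite{KRW}; see Remark \ref{compare}.

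Two points about the formulation should be noted. If $p$ and $q$ lie strictly on opposite sides of $2$, our solvability assumption includes agreement with the $L_2$-solution for smooth data. This can be avoided on the domains of \cite{KRW} (Remark \ref{old}). Also, as in \cite{LSU} and in the proof in \cite{KRW}, uniqueness is obtained in a class where the products $a^iu$ and $cu$ are controlled (Remark \ref{class}).

The main step toward sufficiency is the inequality
$$
\|v\|_{L_p}^2\le N\|v\|_{W^1_p}\|v\|_{W^{-1}_p}.
$$
For $p<2$ its validity depends on the domain. We deduce it from the solvability of the principal part, by cutting off solutions and absorbing the errors with exponentially weighted energy estimates of Davies--Gaffney type. It yields all the embeddings we need. We then use the duality argument of \cite{KRW} and the subdivision of the time interval from \cite{LSU}. The proof of necessity uses oscillating coefficients, the maximum principle, and a drift organized along a Cantor set of times.

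Section \ref{sec2} contains the assumptions and the two theorems, which are proved in Sections \ref{sec3} and \ref{sec4}. The embedding theorem and an elementary lemma on the exponents are in the Appendix (Section \ref{app}).

\section{Assumptions and main results}\label{sec2}

Let $d\ge1$, $0<T<\infty$, and $1<p,q<\infty$, and let $\Omega\subset\mr^d$ be open and nonempty. A prime on an exponent denotes its H\"older conjugate. We write $\|\cdot\|_s$ for the norm of $L_s(\Omega)$ and $\|\cdot\|_{\ell,r}$ for that of $L_{\ell,r}=L_{\ell,r}(\Omega_T)$, where the inner exponent $\ell$ refers to $x$ and $r$ to $t$. We treat both boundary conditions at once by setting
$$
W_s=\mathring W^1_s(\Omega)\ \text{ (Dirichlet case)},\qquad W_s=W^1_s(\Omega)\ \text{ (conormal case)},
$$
with $\|v\|_{W_s}=\|v\|_s+\|Dv\|_s$. Put
$$
W_s^-=(W_{s'})^*,\qquad \cW_{p,q}=L_q(0,T;W_p),\qquad \cW^-_{p,q}=L_q(0,T;W_p^-).
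$$
By $D_ig_i$ we mean the functional $\phi\mapsto-\int_\Omega g_iD_i\phi$. The elements of $\cW^-_{p,q}$ are the sums $D_ig_i+f$ with $g_i,f\in L_{p,q}$. Write
$$
\cL u=u_t-D_i(a^{ij}D_ju),\qquad \cB u=D_i(a^iu)+b^iD_iu+cu .
$$
A \emph{solution} of \eqref{eq} is a function $u\in\cW_{p,q}$ which is absolutely continuous with values in $W_p^-$, vanishes at $t=0$, and satisfies $\cL u=\cB u+D_ig_i+f$ in $W^-_p$ for almost every $t$. Solutions with $p=q=2$ are called \emph{energy solutions}.

\subsection{Assumption on domain}

\begin{assumption}[$\Omega$]\label{dom}
For $s\in\{p,p'\}$ and $0\le\alpha\le\min\{1/s,1/d\}$, except when $\alpha=1/s=1/d$, there is $C=C(s,\alpha)$ such that
\begin{equation}\label{GN}
\|v\|_{s(\alpha)}\le C\|v\|_{W_s}^{d\alpha}\|v\|_s^{1-d\alpha}\quad\text{for }v\in W_s,\qquad\text{where }\frac1{s(\alpha)}=\frac1s-\alpha .
\end{equation}
\end{assumption}

In the Dirichlet case this holds for every open set, by the Gagliardo--Nirenberg inequality in $\mr^d$. In the conormal case it follows from $W^1_1(\Omega)\subset L_{d/(d-1)}(\Omega)$; see \cite{BCLS}. That embedding holds on John domains and is a special case of \cite[Assumption 2.1]{KRW}.

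\subsection{Assumptions on the leading coefficients}

The $a^{ij}(t,x)$ are real and measurable, with $|a^{ij}|\le\delta^{-1}$ and $a^{ij}\xi_i\xi_j\ge\delta|\xi|^2$ for some $\delta>0$.

\begin{assumption}[$p,q$]\label{solv}
For every $F\in\cW^-_{p,q}$, the equation $\cL u=F$ has a unique solution $u=\cS F\in\cW_{p,q}$, and $\|u\|_{\cW_{p,q}}\le K\|F\|_{\cW^-_{p,q}}$. If $(p-2)(q-2)<0$, we also require that $\cS(D_ig_i+f)$ be the energy solution when $g_i,f\in C_0^\infty(\Omega_T)$.
\end{assumption}

The last requirement holds, for instance, if $\Omega$ is bounded and the equation is also solvable for the pair $(\max\{p,2\},\max\{q,2\})$, because the solution for that pair lies in $\cW_{p,q}\cap\cW_{2,2}$.

\subsection{Conditions on the lower-order and non-homogeneous terms}

For $z=(\alpha,\beta)\in[0,\frac1p]\times[0,\frac1q]$ we put
$$
Y_z=L_{p_0,q_0},\qquad \frac1{p_0}=\frac1p-\alpha,\quad\frac1{q_0}=\frac1q-\beta .
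$$
For $\bar z=(\bar\alpha,\bar\beta)\in[0,\frac1{p'}]\times[0,\frac1{q'}]$ we put
$$
Z_{\bar z}=L_{p_1,q_1},\qquad \frac1{p_1}=\frac1p+\bar\alpha,\quad\frac1{q_1}=\frac1q+\bar\beta .
$$

\begin{definition}
The set $E(p,q)$ consists of those $z\in[0,\frac1p]\times[0,\frac1q]$ for which either $d\alpha+2\beta<1$, or $d\alpha+2\beta=1$ and one of the following holds:
$$
q<q_0<\infty;\qquad\quad q_0=q,\ \ p_0<\infty;\qquad\quad q_0=\infty,\ \ q\le p_0<\infty .
$$
\end{definition}

Let $\ell_k,r_k\in[1,\infty]$, $p_1\in[1,p]$, and $q_1\in[1,q]$. We consider
\begin{equation}\label{data}
a=(a^i)\in L_{\ell_1,r_1},\quad b=(b^i)\in L_{\ell_2,r_2},\quad c\in L_{\ell_3,r_3},\quad g\in L_{p,q},\quad f\in L_{p_1,q_1},
\end{equation}
under the following conditions.
\begin{itemize}
\item[(A)] $(1/\ell_1,1/r_1)\in E(p,q)$.
\item[(B)] $(1/\ell_2,1/r_2)\in E(p',q')$.
\item[(C)] With $\sigma=d/p+2/q$, the pair $(\mu,\nu)=(1/\ell_3,1/r_3)$ satisfies
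\begin{align}
d\mu+2\nu&\le2,\tag{C1}\\
d\mu+2\nu&\le1+\sigma,&&\text{strictly if }\sigma=1,\tag{C2}\\
\mu&\le\tfrac1d+\tfrac1p,&&\text{strictly if }p=d,\tag{C3}\\
\nu&\le\tfrac12+\tfrac1q,&&\text{strictly if }d\mu+2\nu=2\text{ and }\tfrac1p-\mu>\tfrac1q,\tag{C4}
\end{align}
as well as the same conditions with $(p',q')$ in place of $(p,q)$.
\item[(F)] $(1/p_1-1/p,\,1/q_1-1/q)\in E(p',q')$.
\end{itemize}

\subsection{The Dirichlet and conormal derivative problems}

Our solution space is
$$
\mathcal V_{p,q}=\cW_{p,q}\cap\bigcap_{z\in E(p,q)}Y_z .
$$
For $p=q=2$ this is the energy space $\cW_{2,2}\cap L_{2,\infty}$ of \cite{LSU}.

\begin{theorem}\label{main}
Let Assumptions \ref{dom} and \ref{solv} and conditions {\rm(A), (B), (C), (F)} hold. There is $\varepsilon_0>0$ with the following property. Let the coefficients and data satisfy \eqref{data}, and let every coefficient with $r_k=\infty$ have norm at most $\varepsilon_0$. Then \eqref{eq} has a unique solution $u\in\mathcal V_{p,q}$, and for each $z\in E(p,q)$,
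\begin{equation}\label{est}
\|u\|_{\cW_{p,q}}+\|u\|_{Y_z}\le Ne^{N\Theta}\big(\|g\|_{p,q}+\|f\|_{p_1,q_1}\big).
\end{equation}
Here
$$
\Theta=\|a\|_{\ell_1,r_1}^{r_1}+\|b\|_{\ell_2,r_2}^{r_2}+\|c\|_{\ell_3,r_3}^{r_3},
$$
where terms with $r_k=\infty$ are omitted. The constants $\varepsilon_0$ and $N$ depend only on $d,\delta,K,T$, the exponents, and the constants in \eqref{GN}; $N$ also depends on $z$.
\end{theorem}

Smallness is really needed only for $a,b\in L_{d,\infty}$ and $c\in L_{d/2,\infty}$, which can occur only if $d\ge2$. Every other admissible pair with $r_k=\infty$ remains admissible when $r_k$ is replaced by a large finite number.

\begin{theorem}\label{sharp}
Let Assumptions \ref{dom} and \ref{solv} hold, and let $B\Subset\Omega$ be a ball.
\begin{itemize}
\item[(i)] Suppose that one of {\rm(A), (B), (C)} fails, and let $\varepsilon>0$. Set the other two coefficients equal to zero. Then one can choose the corresponding coefficient, with $L_{\ell_k,r_k}$-norm at most $\varepsilon$, and $g_i,f\in L_{p,q}$ so that \eqref{eq} has no solution in $\cW_{p,q}$. The coefficient vanishes for $x\notin B$ and is bounded on $\Omega_\tau$ for each $\tau<T$.
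\item[(ii)] If {\rm(F)} fails, there is $f\in L_{p_1,q_1}$ such that no $u\in\cW_{p,q}$ satisfies $\cL u=f$ in the sense of distributions.
\item[(iii)] Let $d\ge2$ and $a^{ij}=\delta^{ij}$. For each of the classes $a\in L_{d,\infty}$, $b\in L_{d,\infty}$, $c\in L_{d/2,\infty}$, the conclusion of {\rm(i)} holds if $\varepsilon$ is sufficiently large.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
Compared with \cite[Theorems 2.9 and 2.13]{KRW}, conditions (A), (B), and (F) add the critical cases
$$
r_1=q,\ \ 0<\tfrac1p-\tfrac1{\ell_1}\le\tfrac1q;\qquad r_2=q',\ \ 0<\tfrac1{p'}-\tfrac1{\ell_2}\le\tfrac1{q'};\qquad q_1=1,\ \ 1<p_1\le q .
$$
For $d=p=2$, for example, (C) adds the critical segment $\mu+\nu=1$, $0<\nu<\frac12+\min\{\frac1q,\frac1{q'}\}$.

On the other hand, the second condition on $(\ell_3,r_3)$ in Section 2.3 of the arXiv version of \cite{KRW} omits the restriction $\nu\le\frac12+\frac1{q'}$. It allows $d=3$, $(p,q)=(2,6/5)$, $(\ell_3,r_3)=(\infty,4/3)$, where solvability fails by Theorem \ref{sharp}.

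By Lemma \ref{tests}, the set of $z$ in \eqref{est} cannot be enlarged either. In particular, the $L_{p,\infty}$-estimate holds if and only if $q>2$ or $q=2\le p$.
\end{remark}

\begin{remark}\label{class}
Uniqueness is stated in \cite{KRW} for $u\in\cW_{p,q}$, and is proved there when $u_t$ belongs to a finite sum of $\cW^-_{p,q}$ and spaces $Z_{\bar z}$, $\bar z\in E(p',q')$. By Proposition \ref{free}, all such solutions lie in $\mathcal V_{p,q}$. We do not address uniqueness among solutions for which $a^iu$ and $cu$ are merely locally integrable.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec3}

Assumptions \ref{dom} and \ref{solv} are in force in this section and the next. Let $\cL^*v=-v_t-D_j(a^{ij}D_iv)$, considered with $v(T)=0$. Suppose that $u\in\cW_{p,q}$, $u_t\in\cW^-_{p,q}$, $v\in\cW_{p',q'}$, $v_t\in\cW^-_{p',q'}$, and $u(0)=v(T)=0$. A one-sided mollification of $u$ in time gives
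\begin{equation}\label{parts}
\langle\cL u,v\rangle=\langle\cL^*v,u\rangle .
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} After reversal of time, $\cL^*$ satisfies Assumption \ref{solv} $(p',q')$, with solution operator $\cS^*$.

{\rm(ii)} If $g_i,f\in L_{p,q}\cap L_{2,2}$, then $\cS(D_ig_i+f)$ is the energy solution.

{\rm(iii)} If $F=0$ for $t<\tau$, then $\cS F=0$ for $t<\tau$. Solutions of $\cL u=F$ are unique in every $\Omega_\tau$.
\end{lemma}

\begin{proof}
Let $v=\cS^*G$. Then $\langle\cL u,v\rangle=\langle G,u\rangle$ for $u=\eta(t)\phi(x)$ with $\eta\in C^1$, $\eta(0)=0$, and $\phi\in W_p$. This says that $\cL^*v=G$ and $v(T)=0$. Uniqueness follows from \eqref{parts}. By transposition, $\cS$ gives the energy solution for smooth data if and only if $\cS^*$ does. This proves (i).

For (ii), density and transposition reduce the matter to smooth data and $p,q\ge2$. Let $u_1$ and $u_2$ be the two solutions, and let $\omega=\exp(-\sqrt{1+|x|^2})$. Multiplication by $\omega$ maps $W_p$ into $W_2$, and $W_2$ into $W_2\cap W_{p'}$. Test both equations with $\omega\phi$, $\phi\in W_2$. Since $|D\omega|\le\omega$, we find that $\omega(u_1-u_2)$ is an energy solution of a homogeneous equation with bounded coefficients. Hence it vanishes.

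The first claim of (iii) holds for energy solutions, and so in general by density. For the second, extend a solution of $\cL u=0$ beyond $\tau$ by reflection and a cut-off in time, and apply the first claim.
\end{proof}

The next proposition replaces the embedding assumption of \cite{KRW}.

\begin{proposition}\label{key}
For $s\in\{p,p'\}$ and $v\in W_s$,
\begin{equation}\label{I}
\|v\|_s^2\le N\|v\|_{W_s}\|v\|_{W_s^-}.
\end{equation}
\end{proposition}

\begin{proof}
If $s\ge2$, pair $v$ with $|v|^{s-2}v$ and use
\begin{equation}\label{power}
\big\||v|^{s-2}v\big\|_{W_{s'}}\le(s-1)\|v\|_s^{s-2}\|v\|_{W_s}.
\end{equation}
By Lemma \ref{basic}(i), we may therefore assume that $p>2$ and $s=p'$. It suffices to prove
\begin{equation}\label{Irho}
\|v\|_{p'}\le N\big(\rho\|v\|_{W_{p'}}+\rho^{-1}\|v\|_{W^-_{p'}}\big),\qquad 0<\rho\le\rho_0:=\min\{1,\sqrt T\},
\end{equation}
since we can then take $\rho=\rho_0(\|v\|_{W^-_{p'}}/\|v\|_{W_{p'}})^{1/2}$.

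Let $d=1$. On each component of $\Omega$, extend functions to $\mr$ by odd (Dirichlet) or even (conormal) reflections, convolve with an even mollifier of width $\rho$, and restrict. This defines a symmetric operator $P_\rho$ with $\|v-P_\rho v\|_{p'}\le N\rho\|Dv\|_{p'}$ and $\|P_\rho h\|_{W_p}\le N\rho^{-1}\|h\|_p$. These two bounds give \eqref{Irho}.

Let $d\ge2$. Fix $m\in[2,p)$ with $\gamma:=d/m-d/p\le1$, and divide $\mr^d$ into congruent cubes $Q$ of side $\rho$. Local norms below are taken over intersections with $\Omega$. As $p'<d$, H\"older's inequality and \eqref{GN} give
\begin{equation}\label{loc}
\|\phi\|_{L_{m'}(Q)}\le N\rho^{1-\gamma}\|\phi\|_{W_{p'}}.
\end{equation}

\emph{Step 1. Decomposition of a function supported in one cube.}
Let $h\in C_0^\infty(Q\cap\Omega)$. Fix $\eta\in C_0^\infty(0,1)$ with $\int(1-t)\eta\,dt=1$, and let $u=\cS(\eta(t/\rho^2)h)$. By \eqref{loc} and duality,
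\begin{equation}\label{up}
\|u\|_{\cW_{p,q}}\le N\rho^{2/q+1-\gamma}\|h\|_m .
\end{equation}
By Lemma \ref{basic}(ii), $u$ is also the energy solution. For $\Lambda\ge1$ let
$$
\omega=\exp\min\{\operatorname{dist}(x,Q)/\rho,\Lambda\},
$$
so that $|D\omega|\le\omega/\rho$ and $\omega=1$ on $Q$. Testing with $\omega^2u$ gives
$$
\frac d{dt}\|\omega u\|_2^2+\delta\|\omega Du\|_2^2\le N\rho^{-2}\|\omega u\|_2^2+N\rho^2\|h\|_2^2 .
$$
Hence, with $N$ independent of $\Lambda$,
\begin{equation}\label{u2}
\sup_{t<\rho^2}\|\omega u(t)\|_2^2+\int_0^{\rho^2}\|\omega Du\|_2^2\,dt\le N\rho^4\|h\|_2^2\le N\rho^{4+d-2d/m}\|h\|_m^2 .
\end{equation}
Define
$$
w=\rho^{-4}\int_0^{\rho^2}u\,dt,\qquad G_i=\rho^{-2}\int_0^{\rho^2}\Big(1-\frac t{\rho^2}\Big)a^{ij}D_ju\,dt .
$$
Multiplying the equation by $\rho^{-2}(1-t/\rho^2)$ and integrating over $(0,\rho^2)$, we obtain
\begin{equation}\label{dec}
\int_\Omega h\phi=\int_\Omega(w\phi+G\cdot D\phi),\qquad\phi\in W_{p'} .
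\end{equation}
From \eqref{up} and \eqref{u2},
\begin{align*}
\rho\|w\|_{W_p}+\rho^{-1}\|G\|_p&\le N\rho^{d/p-d/m}\|h\|_m,\\
\|w\|_2+\rho^{-1}\|\omega G\|_2&\le N\rho^{d/2-d/m}\|h\|_m .
\end{align*}
Combining \eqref{GN}, for a small $\alpha>0$, with H\"older's inequality between $L_2$ and $L_{p(\alpha)}$ gives $\|w\|_p^{1+\kappa}\le N\|w\|_{W_p}^\kappa\|w\|_2$, where $\kappa=d/2-d/p$. Thus $\|w\|_p\le N\rho^{-\gamma}\|h\|_m$.

Let $\zeta$ be a cut-off function with $0\le\zeta\le1$ and $|D\zeta|\le1/\rho$, equal to $1$ within distance $\Lambda\rho$ of $Q$ and vanishing outside $Q^*=\{\operatorname{dist}(x,Q)<(\Lambda+1)\rho\}$. Then
\begin{equation}\label{cut}
\rho\|\zeta w\|_{W_p}+\rho^{-1}\|\zeta G\|_p\le N\rho^{-\gamma}\|h\|_m,\qquad \|G\cdot D\zeta\|_m\le Ne^{-\vartheta\Lambda}\|h\|_m,
\end{equation}
where $1/m=\vartheta/2+(1-\vartheta)/p$, so that $\vartheta>0$. For the last bound we interpolated the two estimates of $G$ and used that $\omega=e^\Lambda$ wherever $D\zeta\ne0$.

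\emph{Step 2. Summation and absorption.}
Set
$$
M=\Big(\sum_Q\|v\|_{L_{m'}(Q)}^{p'}\Big)^{1/p'}.
$$
This is finite, by \eqref{loc} applied to $\zeta_Qv$. Let $h=\sum h_Q$ be a finite sum with $h_Q\in C_0^\infty(Q\cap\Omega)$ and $\sum\|h_Q\|_m^p\le1$. Apply \eqref{dec} to each $h_Q$ with $\phi=\zeta_Qv$ to get
$$
\int hv=\int v\sum_Q\zeta_Qw_Q+\int Dv\cdot\sum_Q\zeta_QG_Q+\sum_Q\int v\,G_Q\cdot D\zeta_Q .
$$
Each $Q^*$ meets at most $N\Lambda^d$ cubes, and each cube meets at most $N\Lambda^d$ sets $Q^*$. Using \eqref{cut} and taking the supremum over $h$, we find
$$
M\le N_\Lambda\,\rho^{-\gamma}\big(\rho^{-1}\|v\|_{W^-_{p'}}+\rho\|v\|_{W_{p'}}\big)+N\Lambda^de^{-\vartheta\Lambda}M .
$$
Fix $\Lambda$ so large that the last coefficient is at most $1/2$. Since $\|v\|_{p'}\le\rho^\gamma M$ by H\"older's inequality, \eqref{Irho} follows.
\end{proof}

The constant in \eqref{I} is not universal. Let $d\ge2$, $s'>d$, and $\Omega=\mr^d\setminus\varepsilon\mathbb Z^d$, with the Dirichlet condition. Then $W_s=W^1_s(\mr^d)$, whereas $\|v\|_{W_s^-}\le N\varepsilon\|v\|_s$ by Morrey's inequality.

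We now treat the equation without lower-order terms. Note that $Z_{\bar z}\subset L_1(0,T;W_p^-)$ for $\bar z\in E(p',q')$, by \eqref{GN}.

\begin{proposition}\label{free}
Let $z\in E(p,q)$, $\bar z\in E(p',q')$, $F\in\cW^-_{p,q}$, and $f\in Z_{\bar z}$. Then $\cL u=F+f$ has a unique solution $u=\cS(F+f)\in\cW_{p,q}$, and
$$
\|u\|_{\cW_{p,q}}+\|u\|_{Y_z}\le N\big(\|F\|_{\cW^-_{p,q}}+\|f\|_{Z_{\bar z}}\big).
$$
If $F+f=0$ for $t<\tau$, then $u=0$ for $t<\tau$.
\end{proposition}

\begin{proof}
Uniqueness and the last claim follow from Lemma \ref{basic}(iii). By Proposition \ref{key}, Theorem \ref{emb} applies to both $(p,q)$ and $(p',q')$. With $f=0$ and $\bar z=0$, it shows that $\cS:\cW^-_{p,q}\to Y_z$ is bounded. Likewise, $\cS^*:\cW^-_{p',q'}\to L_{p_1',q_1'}$ is bounded.

By density it remains to estimate $\cS f$ for $f\in C_0^\infty(\Omega_T)$. The identity $\langle G,\cS f\rangle=\int f\,\cS^*G$ gives $\|\cS f\|_{\cW_{p,q}}\le N\|f\|_{p_1,q_1}$. Theorem \ref{emb} then yields
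\begin{equation}\label{fY}
\|\cS f\|_{p_0,q_0}\le N\|f\|_{p_1,q_1},
\end{equation}
unless $q_1=1$ and $q<q_0<\infty$. In that case \eqref{fY} is dual to $\|\cS^*h\|_{p_1',\infty}\le N\|h\|_{p_0',q_0'}$. This is an instance of \eqref{fY} for $\cL^*$ which has already been proved, because the time exponent on its left-hand side is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z_1=(1/\ell_1,1/r_1)$ and $\bar z_2=(1/\ell_2,1/r_2)$. By Lemma \ref{sum}, we can write $(1/\ell_3,1/r_3)=z_3+\bar z_3$ with $z_3\in E(p,q)$ and $\bar z_3\in E(p',q')$. H\"older's inequality gives
\begin{gather*}
\|au\|_{p,q}\le\|a\|_{\ell_1,r_1}\|u\|_{Y_{z_1}},\qquad\|b\cdot Du\|_{Z_{\bar z_2}}\le\|b\|_{\ell_2,r_2}\|Du\|_{p,q},\\
\|cu\|_{Z_{\bar z_3}}\le\|c\|_{\ell_3,r_3}\|u\|_{Y_{z_3}} .
\end{gather*}
Put $\cX=\cW_{p,q}\cap Y_{z_1}\cap Y_{z_3}$ and $u^0=\cS(D_ig_i+f)$. By Proposition \ref{free}, a function $u\in\cX$ is a solution if and only if
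\begin{equation}\label{fix}
u=u^0+\cS\cB u .
\end{equation}
Moreover, if $u\in\cX$ vanishes for $t$ outside an interval $J$, then
$$
\|\cS\cB u\|_\cX\le N_0\big(\|\one_Ja\|_{\ell_1,r_1}+\|\one_Jb\|_{\ell_2,r_2}+\|\one_Jc\|_{\ell_3,r_3}\big)\|u\|_\cX .
$$
Let $\varepsilon_0=1/(6N_0)$. Divide $(0,T)$ into consecutive intervals $J_1,\dots,J_n$, with $n\le1+N\Theta$, on each of which all three norms are at most $\varepsilon_0$. By the last claim of Proposition \ref{free}, \eqref{fix} is equivalent to the following triangular system for $u_k=\one_{J_k}u$:
$$
u_k=\one_{J_k}u^0+\sum_{i\le k}\one_{J_k}\cS\cB u_i,\qquad k=1,\dots,n .
$$
Every operator in the sum has norm at most $1/2$. Hence the $u_k$ are determined successively and uniquely by Neumann series, and
$$
\|u_k\|_\cX\le2\|u^0\|_\cX+\sum_{i<k}\|u_i\|_\cX .
$$
By induction, $\|u_k\|_\cX\le2^k\|u^0\|_\cX$. Applying Proposition \ref{free} to each term of $u=u^0+\sum_k\cS\cB u_k$ gives \eqref{est} for every $z\in E(p,q)$. Uniqueness holds in $\cX\supset\mathcal V_{p,q}$.
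\end{proof}

\begin{remark}\label{old}
Agreement with energy solutions was used only for Lemma \ref{basic}(iii) and for \eqref{I}. If $\Omega$ satisfies \cite[Assumption 2.1]{KRW}, then \eqref{I} follows directly: apply that assumption to $\eta(t/\rho^2)v(x)$ with $(p,q,p_0,q_0)=(s,4/3,s,4)$. On such domains, therefore, Theorem \ref{main} holds with the last sentence of Assumption \ref{solv} replaced by uniqueness in every $\Omega_\tau$. This property is also used in \cite[Section 3]{KRW}, and it is part of the definition of maximal regularity in \cite{TV}.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec4}

We may assume that $B$ is centered at the origin. For an open interval $J\subset(0,T)$ and $u\in C_0^\infty(J\times B)$, write
$$
[u]=\|u\|_{\cW_{p,q}}+\|u_t\|_{\cW^-_{p,q}},
$$
and let $[u]_*$ be the same quantity for $(p',q')$. Let $\sigma_*=d/p'+2/q'=d+2-\sigma$.

\subsection{Test functions}

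Fix nonnegative $\chi\in C_0^\infty(J)$, $\eta\in C_0^\infty(-1,1)$, and $\psi\in C_0^\infty(B_1)$ with $\chi\not\equiv0$ and $\eta(0)=D_1\psi(0)=1$. For $(t_0,x_0)\in J\times B$ and $k\in C_0^\infty(B)$, let $\eta_\rho(t)=\eta((t-t_0)/\rho^2)$ and
$$
U_\rho=\eta_\rho(t)\,(D_1\psi)\Big(\frac{x-x_0}\rho\Big),\qquad V_\rho=\eta_\rho(t)\,\rho D_1\Big(k(x)\sin\frac{x_1}\rho\Big).
$$
Both are spatial derivatives. Hence, for all sufficiently small $\rho$,
\begin{equation}\label{UV}
[U_\rho]\le N\rho^{\sigma-1},\qquad[V_\rho]\le N\rho^{2/q-1}\|k\|_p,
\end{equation}
with $N$ independent of $t_0,x_0,k$. The analogous bounds hold for $[\,\cdot\,]_*$.

The restriction $q\le p_0<\infty$ that appears below is familiar from the embedding of Besov spaces into Lebesgue spaces; see \cite{ST}.

\begin{lemma}\label{tests}
{\rm(i)} If $z\in[0,\frac1p]\times[0,\frac1q]$ and $\|u\|_{Y_z}\le N[u]$ on $C_0^\infty(J\times B)$, then $z\in E(p,q)$.

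{\rm(ii)} If $\|u\|_{1,\infty}\le N[u]$ on $C_0^\infty(J\times B)$, then $q>2$ or $q=2\le p$.
\end{lemma}

\begin{proof}
Suppose that $u^1_\rho,\dots,u^n_\rho$ vanish for $|t-t_0|>\rho^2$ and satisfy $[u^i_\rho]\le1$. Choosing $\rho_1,\dots,\rho_n$ successively small enough, we have
\begin{equation}\label{lac}
\Big[\sum_iu^i_{\rho_i}\Big]\le4n^{1/q}.
\end{equation}
Indeed, the norms of a fixed function over $\{|t-t_0|<\rho^2\}$ tend to zero with $\rho$. So each new term increases the $q$th power of either norm in $[\,\cdot\,]$ by at most $1+o(1)$.

(i) Taking $u=U_\rho$ gives $d\alpha+2\beta\le1$. Assume equality. If $q_0=q$ and $p_0=\infty$, then $p=d\ge2$, and $u=\chi(t)k(x)$ gives the false inequality $\|k\|_\infty\le N\|k\|_{W^1_d}$. If $q_0=\infty$, then $\rho^{1-\sigma}\|U_\rho(t_0)\|_{p_0}$ is a positive constant. When $p_0<\infty$, apply \eqref{lac} to the functions $\rho^{1-\sigma}U_\rho$ with $n$ distinct centers. This gives $n^{1/p_0}\le Nn^{1/q}$, so $q\le p_0$. When $p_0=\infty$, a common center gives $n\le Nn^{1/q}$, which is impossible.

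(ii) Since $\|V_\rho(t_0)\|_1\to\frac2\pi\|k\|_1$, \eqref{UV} forces $q\ge2$. If $q=2$, choose $k_1,\dots,k_n$ with disjoint supports, $\|k_i\|_1\ge1/(Nn)$, and $\|k_i\|_p\le Nn^{-1/p}$. Then \eqref{lac} gives $1\le Nn^{1/2-1/p}$, so $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
If $u\in\cW_{p,q}$ and $\cL u=f$, then $|\int fv|\le N\|u\|_{\cW_{p,q}}[v]_*$ for $v\in C_0^\infty(J\times B)$. If such a $u$ exists for every $f\in L_{p_1,q_1}$, the uniform boundedness principle gives $\|v\|_{p_1',q_1'}\le N[v]_*$. By Lemma \ref{tests}(i), (F) holds.
\end{proof}

\subsection{Reduction to bounded coefficients}

For bounded $a,b,c$, every $u\in\cW_{p,q}$ satisfies $\cB u\in\cW^-_{p,q}$. Hence the proof of Theorem \ref{main} gives existence and uniqueness in all of $L_q(0,\tau;W_p)$, for each $\tau\le T$. If $g_i,f\in L_{p,q}\cap L_{2,2}$, the solution is the energy solution. Indeed, on short intervals the Neumann series converges in both settings, and its terms agree by Lemma \ref{basic}(ii). For such data we may thus use the weak maximum principle: $u\ge0$ if $g=0$ and $f\ge0$, and $|\cS f|\le\|f\|_{\infty,1}$.

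Fix one of the three coefficients, set the others equal to zero, and fix a pair $(\ell,r)$. Let $M(J,\varepsilon)\in[0,\infty]$ be the best constant in
$$
\|u\|_{L_q(J;W_p)}\le M(J,\varepsilon)\|F\|_{\cW^-_{p,q}},\qquad\text{where }\cL u=\cB u+F .
$$
Here $F$ vanishes for $t\notin J$, and the coefficient ranges over bounded functions that vanish outside $J\times B$ and have $L_{\ell,r}$-norm at most $\varepsilon$.

By \eqref{parts}, this constant for $b$ equals the constant for $a$ in the adjoint problem with exponents $(p',q')$. The constant for $c$ is the same in the two problems.

\begin{lemma}\label{glue}
If $M(J,\varepsilon)=\infty$ for all $J$ and $\varepsilon$, the conclusion of Theorem \ref{sharp}{\rm(i)} holds. If $r=\infty$ and $M(J,\varepsilon)=\infty$ for one $\varepsilon$ and all $J$, it holds for that $\varepsilon$.
\end{lemma}

\begin{proof}
Take disjoint intervals $J_n$ increasing to $T$. On $J_n$ choose a bounded coefficient whose solution operator has norm at least $n$, and whose own norm is at most $2^{-n}\varepsilon$ (at most $\varepsilon$ in the second case). The sum of these coefficients has norm at most $\varepsilon$ and is bounded on each $\Omega_\tau$, $\tau<T$. So each $F\in\cW^-_{p,q}$ determines a unique $u$ which is a solution in all these cylinders. The bounded operators $F\mapsto\one_{J_n}u$ have norms at least $n$. By the uniform boundedness principle, $u\notin\cW_{p,q}$ for some $F$.
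\end{proof}

To prove Theorem \ref{sharp}(i), we therefore assume that $M(J,\varepsilon)<\infty$ for some $J$ and $\varepsilon$, and derive the relevant condition. Given $u\in C_0^\infty(J\times B)$ and a coefficient as above, let $\tilde u$ be the solution with $F=\cL u$. Then
\begin{equation}\label{tilde}
\cL(\tilde u-u)=\cB\tilde u,\qquad\|\tilde u-u\|_{L_q(J;W_p)}\le N[u].
\end{equation}

\subsection{Necessity of (A) and (B)}

By duality it suffices to treat $a$. Let $k$ be bounded, vanish outside $J\times B$, and satisfy $\|k\|_{\ell,r}\le\varepsilon$. Take $a=(k\cos nx_1,0,\dots,0)$, and write $u_n$ for $\tilde u$.

By the energy estimate and the Aubin--Lions lemma, $\{u_n\}$ is bounded in $\cW_{2,2}$ and precompact in $L_2(J\times B)$. Hence $ku_n\cos nx_1\rightharpoonup0$ in $L_{2,2}$. The equation in \eqref{tilde} then shows that $u_n\rightharpoonup u$, and so $u_n\to u$ in $L_2(J\times B)$. Test that equation with $n^{-1}\varphi\sin nx_1$, where $\varphi\in C_0^\infty(J\times B)$, to get
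$$
\int a^{1j}D_j(u_n-u)\,\varphi\cos nx_1=-\int ku_n\varphi\cos^2nx_1+O(1/n)\longrightarrow-\frac12\int ku\varphi .
$$
The left-hand side is bounded by $N[u]\|\varphi\|_{p',q'}$. By homogeneity,
$$
\|ku\|_{p,q}\le N\|k\|_{\ell,r}[u]
$$
for all bounded $k$. Taking $u=1$ on a smaller cylinder shows that $\ell\ge p$ and $r\ge q$. The converse of H\"older's inequality now gives $\|u\|_{Y_z}\le N[u]$ with $z=(1/\ell,1/r)$. Lemma \ref{tests}(i) yields (A).

\subsection{Necessity of (C)}

Let $(\mu,\nu)=(1/\ell,1/r)$. By duality it suffices to prove (C1)--(C4) for $(p,q)$. Below, $\kappa>0$ denotes a small constant independent of $\rho$ and $u$. By \eqref{tilde},
\begin{equation}\label{cuv}
\Big|\int c\tilde uv\Big|\le N[u][v]_*,\qquad u,v\in C_0^\infty(J\times B).
\end{equation}
If $c\ge0$ and $u\ge0$, then $(\cL-c)(\tilde u-u)=cu\ge0$, so $\tilde u\ge u$.

\smallskip
\emph{Proof of} (C1). Fix $u\ge0$ equal to $1$ on a cylinder $J'\times B'$, with $B'$ centered at the origin. Let $I=(t_1,t_2)\subset J'$ and $c=\lambda\one_{I\times B_\rho}$, with $\lambda>0$ and $\rho$ small. In $I\times B_\rho$ we have $\tilde u\ge1$ and $\cL\tilde u=\lambda\tilde u$. Moser's test function $\psi^2(x/\rho)/\tilde u$ (see \cite{Mo}) gives
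$$
\frac d{dt}\int\psi^2(x/\rho)\log\tilde u\,dx\ge(\lambda-N_1\rho^{-2})\int\psi^2(x/\rho)\,dx,\qquad N_1=N_1(d,\delta).
$$
By Jensen's and H\"older's inequalities,
\begin{equation}\label{grow}
\|\tilde u(t)\|_p\ge N^{-1}\rho^{d/p}\exp\big((\lambda-N_1\rho^{-2})(t-t_1)\big),\qquad t\in I .
\end{equation}
Choose $|I|=\rho^2$ and $\lambda=\kappa\rho^{-d\mu-2\nu}$, so that $\|c\|_{\ell,r}\le\varepsilon$. If $d\mu+2\nu>2$, then \eqref{grow} contradicts \eqref{tilde} as $\rho\to0$.

\smallskip
\emph{Proof of} (C3). In \eqref{cuv} take $u=\chi(t)k(x)$ with $k\ge0$, $v=\chi(t)\psi(x/\rho)$, and $c=\kappa\rho^{-d\mu}\one_{J\times B_\rho}$. Since $\tilde u\ge u$ and $[v]_*\le N\rho^{d/p'-1}$, we obtain
$$
k(0)+o(1)\le N\rho^{d\mu-1-d/p}\|k\|_{W_p}\qquad\text{as }\rho\to0 .
$$
Thus $d\mu\le1+d/p$. Equality gives $k(0)\le N\|k\|_{W_p}$, which is false for $p=d$.

\smallskip
The other two conditions require functions that change sign. Let $h$ be bounded and vanish outside $J\times B$. We claim that
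\begin{equation}\label{huv}
\Big|\int huv\Big|\le N[u][v]_*\quad\text{if}\quad\|h\|_{\ell,r}\le\frac\varepsilon2\ \text{ and }\ |u|\ge2\|hu\|_{\infty,1}\text{ on }\{h\ne0\}.
\end{equation}
We may assume $hu\not\equiv0$. By the maximum principle, $w=u+\cS(hu)$ satisfies $|w|\ge|u|/2>0$ on $\{h\neq0\}$. Put $c=hu/w$ on this set and $c=0$ elsewhere. Then $|c|\le2|h|$ and $\cL w=cw+\cL u$. Hence $w=\tilde u$, and \eqref{huv} follows from \eqref{cuv}.

\smallskip
\emph{Proof of} (C2). Let $u(t_0,x_0)\ne0$, $v=U_\rho$, and $h=\kappa\rho^{-d\mu-2\nu}U_\rho$. We have $\|h\|_{\ell,r}\le N\kappa$, and $\|h\|_{\infty,1}\le N\kappa$ by (C1). So \eqref{huv} applies for small $\rho$ and gives
$$
|u(t_0,x_0)|\,\rho^{d+2-d\mu-2\nu}\le N[u]\,\rho^{\sigma_*-1}.
$$
Thus $d\mu+2\nu\le1+\sigma$. Equality gives $\|u\|_{\infty,\infty}\le N[u]$, and then $\sigma<1$ by Lemma \ref{tests}(i).

\smallskip
\emph{Proof of} (C4). First let $\nu<1$. Let $k_1(x)$ be bounded and supported in a compact subset of $\{u(t_0,\cdot)\ne0\}$, with $\|k_1\|_\ell\le1$. Take
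$$
v=V_\rho,\qquad h=\kappa\rho^{-2\nu}\eta_\rho(t)k_1(x)\cos(x_1/\rho).
$$
Since $\|h\|_{\infty,1}\to0$, \eqref{huv} applies for small $\rho$ and gives
$$
\Big|\int_\Omega kk_1u(t_0,\cdot)\Big|+o(1)\le N\rho^{2\nu-1-2/q}[u]\,\|k\|_{p'} .
$$
Thus $\nu\le1/2+1/q$. In the case of equality, $\mu\le1/p$ by (C2). Taking the supremum over $k,k_1,t_0$ then gives $\|u\|_{Y_z}\le N[u]$ for $z=(\mu,1/q)$. So $z\in E(p,q)$. If $d\mu+2\nu=2$, this forces $1/p-\mu\le1/q$, as required.

Now let $\nu=1$, so that $\mu=0$. Apply \eqref{huv} with $u=1$ on $J'\times B'$, and with any bounded $h$ supported there such that $\|h\|_{\infty,1}\le\kappa$. We get $\|v\|_{1,\infty}\le N[v]_*$ on $C_0^\infty(J'\times B')$. The adjoint problem gives $\|v\|_{1,\infty}\le N[v]$. By Lemma \ref{tests}(ii), $p=q=2$, and (C4) holds.

This completes the proof of Theorem \ref{sharp}(i).

\subsection{Necessity of smallness}

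\begin{proof}[Proof of Theorem \ref{sharp}{\rm(iii)}]
We verify the second hypothesis of Lemma \ref{glue}. For $c$, use \eqref{grow} with $I$ fixed and $\lambda=(N_1+1)\rho^{-2}$. The norm $\|c\|_{d/2,\infty}$ is independent of $\rho$ and $J$, while $\|\tilde u\|_{L_q(J;L_p)}\to\infty$ as $\rho\to0$. The case of $b$ follows by duality from that of $a$, which we now treat.

Let $L$ be a large even integer. Fix $\rho_0$ with $B_{\rho_0}\subset B$ and an interval $I_0\Subset J$ of length $\rho_0^2$. Put $\rho_k=L^{-k}\rho_0$, and call $I_0$ the interval of generation $0$. Divide each interval of generation $k<n$ into $L^2$ intervals of length $\rho_{k+1}^2$. The even-numbered ones form generation $k+1$. On the odd-numbered ones set
$$
a(t,x)=\lambda_k\,x\,\one_{|x|<\rho_k},\qquad\lambda_k=\rho_{k+1}^{-2}\log L .
$$
At all remaining times set $a=0$. Then $a$ is bounded, and $\|a\|_{d,\infty}\le N(d)L^2\log L$ for every $n$.

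Fix a smooth $f\ge0$, $f\not\equiv0$, compactly supported in the part of $J\times B_{\rho_0}$ preceding $I_0$. Let $u\ge0$ solve $u_t=\Delta u+D_i(a^iu)+f$. The function $\theta(x)=(1-|x|^2)_+^3$ satisfies $x\cdot D\theta\le0$ and $\Delta\theta\ge-N_2\theta$, with $N_2=N_2(d)$. Hence, for $\rho\le\rho_0$, the mass $m(t,\rho)=\int u(t,x)\theta(x/\rho)\,dx$ satisfies
\begin{equation}\label{mass}
\partial_tm(t,\rho)\ge-N_2\rho^{-2}m(t,\rho)+\int f\theta(x/\rho)\,dx .
\end{equation}
In particular, $m(t,\rho_0)\ge m_0>0$ on $I_0$, with $m_0$ independent of $n$.

On an odd-numbered interval $(s,s+\rho_{k+1}^2)$, let $\rho(t)=\rho_ke^{-\lambda_k(t-s)}$, which decreases from $\rho_k$ to $\rho_{k+1}$. The function $\varphi=\theta(x/\rho(t))$ satisfies $\varphi_t=a\cdot D\varphi$. Therefore
$$
\frac d{dt}m(t,\rho(t))\ge-N_2\rho_{k+1}^{-2}\,m(t,\rho(t)),
$$
and so $m(s+\rho_{k+1}^2,\rho_{k+1})\ge e^{-N_2}m(s,\rho_k)$. By \eqref{mass}, at most one more factor $e^{-N_2}$ is lost during the even-numbered interval that follows.

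By induction, $m(t,\rho_n)\ge e^{-2N_2n}m_0$ on all intervals of generation $n$. Their total length is $2^{-n}\rho_0^2$. Since $m(t,\rho)\le N\rho^{d/p'}\|u(t)\|_p$, we conclude that
$$
\|u\|_{L_q(J;L_p)}\ge N^{-1}\big(2^{-1/q}e^{-2N_2}L^{d/p'}\big)^n,
$$
with $N$ independent of $n$. For large $L=L(d,p,q)$, the right-hand side tends to infinity with $n$.
\end{proof}

\section{Appendix}\label{app}

We first prove the embedding used in Section \ref{sec3}. The dyadic averaging in time is a form of the trace method of real interpolation.

\begin{theorem}[Embedding]\label{emb}
Let Assumption \ref{dom} hold, and let \eqref{I} hold for $s=p$. Let $z\in E(p,q)$ and $\bar z\in E(p',q')$, excluding the case in which $q_1=1$ and $q<q_0<\infty$. If $u\in\cW_{p,q}$, $u(0)=0$, and $u_t=F+f$, then
$$
\|u\|_{Y_z}\le NR,\qquad R:=\|u\|_{\cW_{p,q}}+\|F\|_{\cW^-_{p,q}}+\|f\|_{Z_{\bar z}} .
$$
\end{theorem}

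\begin{lemma}\label{three}
Under the same assumptions, let $\alpha$ be any number allowed in \eqref{GN} for $s=p$. If $v\in W_p$ and $v=v_1+v_2$ with $v_1\in W_p^-$ and $v_2\in L_{p_1}$, then for all $\rho>0$,
$$
\|v\|_{p(\alpha)}\le N\rho^{-d\alpha}\big(\rho\|v\|_{W_p}+\rho^{-1}\|v_1\|_{W_p^-}+\rho^{-d\bar\alpha}\|v_2\|_{p_1}\big).
$$
\end{lemma}

\begin{proof}
By \eqref{GN} it suffices to treat $\alpha=0$. We may assume that $\|v\|_p=1$ and $\rho\|v\|_{W_p}\le1$. Let $h=|v|^{p-2}v$. We claim that $h=w+H$ with
$$
\|w\|_{p'}+\rho\|w\|_{W_{p'}}+\rho^{-1}\|H\|_{W^-_{p'}}\le N .
$$
For $p\ge2$, take $H=0$ and use \eqref{power}. For $p<2$, \eqref{I} gives
$$
\Big|\int h\phi\Big|\le N\big(\rho\|\phi\|_{W_p}+\rho^{-1}\|\phi\|_{W_p^-}\big),\qquad\phi\in W_p .
$$
By the Hahn--Banach theorem and reflexivity, $h=w+H$ with $\|w\|_{W_{p'}}\le N/\rho$ and $\|H\|_{W^-_{p'}}\le N\rho$. Pairing this identity with $|w|^{p'-2}w$ and using \eqref{power}, we get $\|w\|_{p'}^2\le\|w\|_{p'}+N$. This proves the claim.

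Now $\|w\|_{p_1'}\le N\rho^{-d\bar\alpha}$ by \eqref{GN}. The lemma follows from
\[
1=\int hv=\langle H,v\rangle+\langle v_1,w\rangle+\int v_2w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
If $\beta=0$, use \eqref{GN}. So let $\beta>0$, and extend $u,F,f$ by zero for $t<0$. For $j\ge0$ put
$$
\tau_j=\rho_j^2=4^{-j}T,\qquad u_j(t)=\frac1{\tau_j}\int_{t-\tau_j}^tu(s)\,ds,\qquad v_j=u_{j+1}-u_j .
$$
Then $u(t)=u_0(t)+\sum_jv_j(t)$ in $W_p$ for almost every $t$, and $\|u_0(t)\|_{p_0}\le NR$. Also
$$
v_j(t)=\int_{t-\tau_j}^tk_j(t-s)(F+f)(s)\,ds\quad\text{with }|k_j|\le1 .
$$
Let $\Phi=\|u\|_{W_p}+\|F\|_{W_p^-}$ and $\Psi=\|f\|_{p_1}$, and put
$$
e_j(t)=\tau_j^{\beta-1}\int_{t-\tau_j}^t\Phi\,ds+\tau_j^{\beta+\bar\beta-1}\int_{t-\tau_j}^t\Psi\,ds .
$$
Since $d\bar\alpha+2\bar\beta\le1$, Lemma \ref{three} with $\rho=\rho_j$ gives
\begin{equation}\label{vj}
\|v_j(t)\|_{p(\tilde\alpha)}\le N\rho_j^{1-d\tilde\alpha-2\beta}e_j(t)
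\end{equation}
for each $\tilde\alpha$ allowed in \eqref{GN}.

By Young's inequality, $\|e_j\|_{L_{q_0}}\le R$. If $d\alpha+2\beta<1$, we conclude by summing \eqref{vj} with $\tilde\alpha=\alpha$. Three cases with $d\alpha+2\beta=1$ remain.

\emph{Case 1: $q<q_0<\infty$.} Here $q_1>1$, and
$$
\sum_je_j(t)\le N\int_0^t\big((t-s)^{\beta-1}\Phi(s)+(t-s)^{\beta+\bar\beta-1}\Psi(s)\big)\,ds .
$$
The Hardy--Littlewood--Sobolev inequality gives the result.

\emph{Case 2: $q_0=\infty$ and $\alpha>0$.} Now $\beta=1/q$, $2<q\le p_0<\infty$, and $1/q_1=\beta+\bar\beta<1$. Hardy's inequality and $q_1\le q\le p_0$ give
$$
\Big(\sum_je_j(t)^{p_0}\Big)^{1/p_0}\le NR\quad\text{for every }t .
$$
For small $\kappa>0$, \eqref{vj} gives $\|v_j(t)\|_{p(\alpha\pm\kappa)}\le N2^{\pm jd\kappa}e_j(t)$. By the discrete $J$-method \cite[Sections 3.2, 3.3, and 5.2]{BL}, the sum $\sum_jv_j(t)$ has norm at most $NR$ in
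$$
(L_{p(\alpha-\kappa)},L_{p(\alpha+\kappa)})_{1/2,p_0}=L_{p_0}.
$$

\emph{Case 3: $q_0=\infty$ and $\alpha=0$.} Now $q=2\le p$. After a one-sided mollification in time we may assume that $u\in C^1([0,T];W_p)$. Let $U=\sup_t\|u(t)\|_p$ and $h=|u|^{p-2}u$. By \eqref{power} and \eqref{GN},
$$
\frac1p\frac d{dt}\|u\|_p^p=\langle F,h\rangle+\int fh\le NU^{p-2}\Phi^2+NU^{p-1-d\bar\alpha}\Psi\,\Phi^{d\bar\alpha}.
$$
Since $1/q_1+d\bar\alpha/2\le1$, integration gives $U^2\le NR^2+NU^{1-d\bar\alpha}R^{1+d\bar\alpha}$. Hence $U\le NR$.
\end{proof}

Finally, we relate condition (C) to the sets $E$.

\begin{lemma}\label{sum}
If $(\mu,\nu)\in[0,1]^2$ satisfies {\rm(C)}, then $(\mu,\nu)\in E(p,q)+E(p',q')$.
\end{lemma}

\begin{proof}
Let $P$ and $P_*$ be the closures of $E(p,q)$ and $E(p',q')$. They are convex polygons whose outer edge normals are among $(\pm1,0)$, $(0,\pm1)$, and $(d,2)$. The same is therefore true of $P+P_*$. The maxima of $\alpha$, $\beta$, and $d\alpha+2\beta$ on $P$ are $\min\{\frac1p,\frac1d\}$, $\min\{\frac1q,\frac12\}$, and $\min\{1,\sigma\}$. Adding the corresponding maxima on $P_*$, we see that the non-strict inequalities in (C) imply $(\mu,\nu)\in P+P_*$.

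Choose a linear functional $n(\alpha,\beta)=n_1d\alpha+2n_2\beta$, possibly zero, such that $(\mu,\nu)$ lies in the relative interior of the face of $P+P_*$ where $n$ is maximal. Then $(\mu,\nu)=z+\bar z$, with $z$ and $\bar z$ in the relative interiors of the corresponding faces of $P$ and $P_*$. Suppose that $z\notin E(p,q)$. Then $z$ is a vertex of $P$, so it is the only maximizer of $n$ on $P$. There are three possibilities.

If $z=(1/d,0)$ and $p=d$, then $n_1>\max\{0,n_2\}$. As $p'\le d$, we get $\bar z=(1/d,0)$. This contradicts (C3).

If $z=(1/p,1/q)$ and $\sigma=1$, then $n_1,n_2>0$. As $d/p'+2/q'>1$, we get $d\bar\alpha+2\bar\beta=1$. This contradicts (C2).

If $z=(\alpha,1/q)$ with $d\alpha+2/q=1$ and $1/p-\alpha>1/q$, then $n_2>\max\{0,n_1\}$. As $q'\le2$, we get $\bar z=(0,1/2)$. This contradicts (C4).

Thus $z\in E(p,q)$. By symmetry, $\bar z\in E(p',q')$.
\end{proof}

\end{document}
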